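\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{#1}}}

\title{Divide and Score: Sharp Finite-Population Bounds\\ for Aggregation without Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a receiver who accepts or rejects on the advice of biased senders whom she can neither pay nor cross-check. Best, Quigley, Saeedi and Shourideh showed that, when the senders' independent signals are identically distributed on a finite set, optimal mechanisms converge to a rule that accepts on an interval of states. We remove both restrictions on the signals and find the speed of convergence. For any number of senders and any independent signals of finite variance, the receiver's value obeys a Berry--Esseen bound of optimal order. Lindeberg's condition is necessary and sufficient for the interval limit. For identically distributed signals with three moments, we compute the exact $N^{-1/2}$ correction, which depends only on skewness and on the gaps in the support. Truthful mechanisms that use only the reported state may never approach the limit. A mechanism with one additional statistic is exactly incentive compatible and, in the finite-signal model, within $O(1/N)$ of optimal.
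\end{abstract}

\section{Introduction}

An agency deciding whether to approve a project may have to rely on many local offices. Each office knows one component of the project's return, and all are keener on approval than the agency is. If the components are independent, comparing reports exposes no lies. If the agency cannot pay for information, its only instrument is the decision itself.

\citet{bqss}, hereafter BQSS, solve this problem in the limit where a fixed amount of information is divided among ever more senders. Their main result is that the optimal mechanism accepts if and only if the state lies in a bounded interval (their Theorem 2), and that finite-population optima converge to it (their Corollary 1). The result assumes that signals are identically distributed on a finite set, and it comes with no error bound. Actual populations are finite, and their members differ in what they know. This leads to our question: for which divisions of information, and how accurately, does the interval rule describe what the receiver can achieve?

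We answer it for arbitrary independent signals $x_1,\dots,x_N$ whose sum, the state, has variance one. Let $V$ be the receiver's value and $V^*$ the limiting value of BQSS. Our main result, Theorem \ref{thm:main}, is that
\[
|V-V^*|\le C\sum_{i=1}^N\E\big[x_i^2\min\{1,|x_i|\}\big],
\]
where $C$ depends only on preferences. Every nearly optimal mechanism is correspondingly close to the interval rule. Neither the order of the bound nor the range of the limit theorem can be improved. Whenever the interval is nonempty, Theorem \ref{thm:iff} shows that the BQSS limit obtains \emph{if and only if} Lindeberg's condition holds. For identically distributed signals with a finite third moment, Theorem \ref{thm:exact} identifies the error exactly:
\[
V=V^*+\frac{A\kappa_3+\tfrac12\alpha q\,\Gamma}{\sqrt N}+o(N^{-1/2}).
\]
Here $A$, $\alpha$ and $q$ are explicit functions of the limiting solution, $\kappa_3$ is the skewness of a signal, and $\Gamma$ measures the gaps in its support. In the model of BQSS the remainder is $O(1/N)$.

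The obstacle to these results is that incentive compatibility must hold exactly, for every type of every sender. The interval rule deters exaggeration by balancing a gain at its lower threshold against a loss at its upper threshold. In a finite population, senders with different signals weigh these two events differently. No choice of thresholds need suit them all. Indeed, when signals are normal, \emph{no} truthful mechanism that depends only on the reported state does better than the receiver could with a single sender, however large $N$ is. A gap persists for many finite signal distributions as well.

One more statistic removes the obstacle. Our \emph{two-score mechanism} compares the sum of the reports with the lower threshold, and a sum of slightly transformed reports with the upper threshold. Each sender's transformation is chosen so that the two pivotal events offset each other at every report he could make. Theorem \ref{thm:score} shows that such transformations exist. Their cost is of second order, because they change the decision only near states at which the receiver's Lagrangian vanishes.

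Section \ref{sec:model} presents the model, and Section \ref{sec:example} illustrates the difficulty with normal signals. Section \ref{sec:ic} bounds information rents and constructs the mechanism. Section \ref{sec:opt} contains the optimality results, and Section \ref{sec:costs} measures the costs of concentrated information and of simple mechanisms. Section \ref{sec:lit} reviews related work and Section \ref{sec:conc} concludes. The Appendix contains all proofs.

\section{Model}\label{sec:model}

A receiver (``she'') chooses whether to accept, $a=1$, or reject, $a=0$. Each of $N\ge1$ senders (``he'') privately observes a real signal $x_i$ with closed support $S_i$. The signals are independent, with mean zero and variances $v_i>0$ that sum to one. The state is $\omega=\sum_i x_i$, and $\omega_{-i}=\omega-x_i$. The receiver's payoff is $a(\omega+r)$ and each sender's is $a(\omega+b)$, where $r<b$.

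We call a list of signal distributions an \emph{economy}. In the \emph{i.i.d.\ economy} with law $F$, we have $x_i=s_i/\sqrt N$, where the $s_i$ are drawn from $F$ and have mean zero and variance one. Up to a choice of units, BQSS study the case in which $F$ has finite support and $b>0$.

A mechanism is a measurable map $\sigma:\prod_iS_i\to[0,1]$ giving the probability of acceptance. It is \emph{simple} if it depends only on the sum of the reports. Let
\[
Q_i(m)=\E[\sigma(m,x_{-i})],\qquad M_i(m)=\E[\sigma(m,x_{-i})(\omega_{-i}+b)].
\]
The mechanism is \emph{incentive compatible} (IC) if
\begin{equation}
U_i(x):=xQ_i(x)+M_i(x)\ \ge\ xQ_i(m)+M_i(m)\qquad\text{for all $i$ and all } x,m\in S_i.\tag{IC}
\end{equation}
In that case $U_i$ extends to the convex function $x\mapsto\sup_m\{xQ_i(m)+M_i(m)\}$ on $\R$, whose slopes lie in $[0,1]$. Moreover $Q_i(x)$ is a subgradient at each $x\in S_i$, so $Q_i$ is nondecreasing. The receiver's value is
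\begin{equation}
V=\sup\{\E[\sigma\cdot(\omega+r)]:\sigma\text{ is IC}\}.\tag{P}
\end{equation}
The \emph{shortfall} of an IC mechanism is $V$ minus its payoff. As BQSS observe, the receiver's obedience constraints can be ignored, since they say only that her payoff is at least $\max\{0,r\}$.

Three numbers summarize an economy:
\[
\Lambda=\sum_i\E\big[x_i^2\min\{1,|x_i|\}\big],\quad
\Delta=\sum_i\E\big[x_i^2\min\{1,x_i^2\}\big],\quad
\kappa=\sum_i\E\big[x_i^3\,\one(|x_i|\le1)\big].
\]
They satisfy $\Lambda^2\le\Delta\le\Lambda\le1$ and $|\kappa|\le\Lambda$. In an i.i.d.\ economy with four moments, $\Lambda$ is of order $N^{-1/2}$ and $\Delta$ is of order $1/N$.

\subsection{The Large-Economy Benchmark}

Let $G$ be standard normal with density $\phi$. Define
\[
h(w)=(w+b)\phi(w),\qquad w_0=\tfrac12\big(\sqrt{b^2+4}-b\big),\qquad L(w)=w+r-\alpha\big(w(w+b)-1\big).
\]
The function $L$ is the Lagrangian of BQSS, with multiplier $\alpha$. The next lemma restates their solution.

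\begin{lem}\label{lem:bench}
If $r>-w_0$, there are $\alpha>0$ and thresholds $-b<\ell<-r<w_0<u$ such that $h(\ell)=h(u)$ and $L(w)=\alpha(w-\ell)(u-w)$. If $r\le-w_0$, then $\alpha=1/(2w_0+b)>0$ gives $L(w)\le-\alpha(w-w_0)^2$.
\end{lem}

In the first case, the \emph{interval rule} is $\sigma^*(w)=\one(\ell\le w\le u)$. In the second case we set $\sigma^*=0$. In both cases the limiting value is
\[
V^*=\E[\sigma^*(G)(G+r)]=\E[L^+(G)],\qquad L^+=\max\{L,0\}.
\]
The two expressions agree because $h'(w)=(1-w(w+b))\phi(w)$. When $r>-w_0$, we also write
\[
D=u-\ell,\qquad q=\phi(\ell)-\phi(u)=\frac{D\,h(\ell)}{(\ell+b)(u+b)}>0,\qquad A=\frac q6\big(b-2r-\alpha(1+b^2)\big).
\]

\section{An Illustrative Example}\label{sec:example}

Suppose that $x_i\sim N(0,v_i)$, as when the senders observe disjoint increments of a Brownian motion. Let $N\ge2$, and let $p$ be the density of $\omega_{-i}$. Under the interval rule, the marginal gain from exaggerating a signal $x$ is
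\[
p(\ell-x)(\ell+b)-p(u-x)(u+b).
\]
The first term is the gain from pushing the reported state into the interval. The second is the loss from pushing it out. Their ratio is strictly decreasing in $x$, so the gain vanishes for only one type. Pessimists want to overstate, and optimists want to understate.

One might hope to fix this by adjusting the rule slightly. That cannot be done within the class of simple mechanisms.

\begin{prop}\label{prop:simple}
With normal signals, every IC simple mechanism is almost everywhere a mixture of always rejecting, always accepting, and the senders' preferred rule $\one(\omega>-b)$. If $r>-w_0$, its payoff is therefore below $V^*$ by an amount bounded away from zero, uniformly in $N$ and $(v_i)$.
\end{prop}

The example also suggests the remedy. An optimist thinks that the upper threshold is relatively likely to be pivotal. His report should therefore move the statistic used at that threshold by less, at the margin, than a pessimist's does. This requires a second statistic.

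\section{Incentive Compatibility in Finite Economies}\label{sec:ic}

We first bound what any IC mechanism can achieve, and then construct one that nearly achieves it. Both steps use the same accounting. Since $\sum_i\E[U_i(x_i)x_i]=\E[\sigma\cdot(\omega+b)\omega]$, every mechanism satisfies
\begin{equation}\label{eq:id}
\E[\sigma\cdot(\omega+r)]=\E[L^+(\omega)]-\mathcal D(\sigma)+\alpha\,\mathcal R(\sigma),
\end{equation}
where
\[
\mathcal D(\sigma)=\E\big[|L(\omega)|\,|\sigma-\sigma^*(\omega)|\big],\qquad
\mathcal R(\sigma)=\sum_i\E[U_i(x_i)x_i]-\E[\sigma].
\]
The \emph{distortion} $\mathcal D$ is the cost of departing from the interval rule. The \emph{rent term} $\mathcal R$ vanishes in the BQSS limit.

\subsection{Bounding Information Rents}

Let $x_i'$ be an independent copy of $x_i$, and put
\[
\tau_i(t)=\E[x_i\one(x_i>t)]=\E[(x_i-x_i')\one(x_i'\le t<x_i)]\ge0.
\]
For any Lipschitz function $U$, Fubini's theorem gives
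\begin{equation}\label{eq:cov}
\E[U(x_i)x_i]=\E\big[(U(x_i)-U(x_i'))(x_i-x_i')^+\big]=\int U'(t)\tau_i(t)\,dt.
\end{equation}

\begin{defn}
A function $T_i\ge0$ of $x_i$ is a \emph{rent weight} if $\E[T_i]=v_i$ and $\E[U(x_i)x_i]\le\E[Q(x_i)T_i]$ for every convex $U$ with slopes in $[0,1]$ and every selection $Q$ of its subgradients.
\end{defn}

Rent weights always exist. Since $U(x)-U(x')\le Q(x)(x-x')$, equation \eqref{eq:cov} shows that one is
\begin{equation}\label{eq:crude}
T_i(x)=\E\big[((x-x_i')^+)^2\big]\le2x^2+2v_i.
\end{equation}
Given rent weights, let $\bar T_i=\min\{T_i,1\}$ and $\Delta_T=\Delta+\sum_i\E[\min\{T_i^2,T_i\}]$. Let $\hat x_i$ be $x_i$ truncated to $[-1,1]$.

\begin{prop}\label{prop:upper}
Let $r>-w_0$. There are $\Delta_0,C>0$, depending only on $(b,r)$, such that if $\Delta\le\Delta_0$, then for all rent weights and all IC mechanisms,
\[
\E[\sigma\cdot(\omega+r)]+\tfrac12\mathcal D(\sigma)\le V^*+\big(A-\tfrac12\alpha q\big)\kappa+\alpha q\sum_i\Cov(\bar T_i,\hat x_i)+C\Delta_T.
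\]
\end{prop}

\subsection{Two-Score Mechanisms}

Fix $\delta\in(0,1]$, and let $y_i$ be $x_i$ truncated to $[-\delta,\delta]$. Let $I_i$ be the convex hull of the support of $y_i$. For $m\in I_i$, let $\theta_i(m)$ be the largest support point of $y_i$ that does not exceed $m$.

\begin{defn}
A \emph{two-score mechanism} consists of increasing functions $\pi_i:I_i\to\R$, a threshold $c$ and a noise level $\eta>0$. From the truncated reports it computes
\[
W=\sum_i(y_i-\E[y_i])\qquad\text{and}\qquad\Pi=\sum_i\pi_i(y_i).
\]
It accepts if and only if $W\ge\ell+\eta\zeta_1$ and $\Pi\le c+\eta\zeta_2$. Here $\zeta_1,\zeta_2$ are independent draws from the density proportional to $(\sin(w/4)/w)^4$.
\end{defn}

To state its payoff, define
\[
\mathcal G=\sum_i\int_{I_i}(m-\theta_i(m))\,\tau_i(m)\,dm\ \ge0.
\]
Only gaps in the supports of the signals contribute to $\mathcal G$.

\begin{thm}\label{thm:score}
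Let $r>-w_0$. There are $\delta,\Delta_0,C>0$, depending only on $(b,r)$, such that every economy with $\Delta\le\Delta_0$ has an IC two-score mechanism $\sigma$ with
\[
\big|\E[\sigma\cdot(\omega+r)]-V^*-A\kappa-\alpha q\,\mathcal G\big|\le C\Delta.
\]
\end{thm}

The construction follows the logic of Section \ref{sec:example}. Let $B_i^1(m)$ and $B_i^2(m)$ be the values, to type $\theta_i(m)$ reporting $m$, of being pivotal for the first and second test. Each is a conditional payoff times the density of the pivotal event. A marginally higher report gains him $B_i^1(m)-\pi_i'(m)B_i^2(m)$, so we require
\begin{equation}\label{eq:ode}
\pi_i'(m)=B_i^1(m)/B_i^2(m).
\end{equation}
The right side depends on all the scores, and we solve the system by a fixed-point argument. The probability of acceptance turns out to increase in each report, so \eqref{eq:ode} rules out large lies as well as small ones. Evaluating \eqref{eq:ode} at $\theta_i(m)$ makes the type at the bottom of each gap indifferent to reporting the type at the top. This is the source of the gain $\mathcal G$.

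\section{Optimality in Finite Economies}\label{sec:opt}

Combining the two bounds gives our main result.

\begin{thm}\label{thm:main}
For all $r<b$ there is a constant $C$, depending only on $(b,r)$, such that in every economy
\[
|V-V^*|\le C\Lambda.
\]
Moreover, every IC mechanism with shortfall $\mu$ satisfies
\[
\E|\sigma-\sigma^*(\omega)|\le
\begin{cases}C(\Lambda+\mu)^{1/2}&\text{if }r>-w_0,\\ C(\Lambda+\mu)^{1/3}&\text{if }r\le-w_0.\end{cases}
\]
\end{thm}

The signals may be discrete, continuous or singular, they may be unbounded, and they may differ across senders. Only their variances need be finite. Since $\Lambda\to0$ in every sequence of i.i.d.\ economies with a fixed law, the convergence result of BQSS is a special case.

\subsection{When the Interval Limit Obtains}

Along a sequence of economies, $\Lambda\to0$ is equivalent to Lindeberg's condition:
\[
\sum_i\E[x_i^2\one(|x_i|>t)]\to0\qquad\text{for every }t>0.
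\]
This condition cannot be weakened.

\begin{thm}\label{thm:iff}
Let $r>-w_0$. For any sequence of economies, the following are equivalent.
\begin{enumerate}
\item[(i)] Lindeberg's condition holds.
\item[(ii)] For every sequence of IC mechanisms whose shortfalls tend to zero, $(\omega,a)$ converges in distribution to $(G,\sigma^*(G))$.
\item[(iii)] For some sequence of IC mechanisms, $(\omega,a)$ converges in distribution to $(G,\sigma^*(G))$.
\end{enumerate}
\end{thm}

A normal state is thus not enough. If one sender keeps a fixed share of the information, then very good news leads him to expect the punishment at the top. He would rather claim that his news is moderate.

\subsection{The Exact Correction}

Now consider i.i.d.\ economies with law $F$ and support $S$. Let $\tau(t)=\E[s\one(s>t)]$ and $\kappa_3=\E[s^3]$. A \emph{gap} is a bounded connected component $(t,t')$ of $\R\setminus S$. Define
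\[
\Gamma=\sum_{\text{gaps }(t,t')}\tau(t)\,(t'-t)^2.
\]

Write $\lceil t\rceil$ for the smallest point of $S$ that is at least $t$. Call $F$ \emph{tame} if $\E[s^4]<\infty$ and the image of the measure $\tau(t)\,dt$ under $t\mapsto\lceil t\rceil$ has a density in $L^2(F)$ with respect to $F$. Every law with finite support is tame, as are the normal and uniform laws.

\begin{thm}\label{thm:exact}
Let $r>-w_0$ and $\E|s|^3<\infty$. Then $\Gamma<\infty$, and
\[
V=V^*+\frac{A\kappa_3+\frac12\alpha q\,\Gamma}{\sqrt N}+o(N^{-1/2}).
\]
The mechanism of Theorem \ref{thm:score} has shortfall $o(N^{-1/2})$. If $F$ is tame, both error terms are $O(1/N)$, and every IC mechanism with shortfall $O(1/N)$ satisfies $\E|\sigma-\sigma^*(\omega)|=O(N^{-1/2})$.
\end{thm}

For coin-flip signals $s=\pm1$, we have $\kappa_3=0$, $\Gamma=2$ and $\Lambda=N^{-1/2}$. Hence $(V-V^*)/\Lambda\to\alpha q>0$, and the order of the value bound in Theorem \ref{thm:main} is optimal.

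The formula also shows that the receiver gains from coarse signals. A sender whose signal set has gaps cannot tell small lies, and large lies are easier to deter. For symmetric signals with any gap, a large finite population is therefore strictly better for her than the infinite one.

\section{The Costs of Concentration and Simplicity}\label{sec:costs}

For normal signals the correction in Theorem \ref{thm:exact} is zero. The next term is governed by the Herfindahl index $\mathcal H=\sum_iv_i^2$ of the senders' shares of information.

\begin{prop}\label{prop:gauss}
Let $r>-w_0$. There is a constant $C$, depending only on $(b,r)$, such that in every economy with normal signals
\[
C^{-1}\mathcal H\le V^*-V\le C\mathcal H.
\]
\end{prop}

By Cram\'er's theorem, independent summands of a normal variable are normal. The proposition therefore covers every way of dividing a normal state, and shows that each is strictly worse than infinite division. With equal shares $\mathcal H=1/N$, so the remainder $O(1/N)$ in Theorem \ref{thm:exact} is also of optimal order.

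Finally, the failure of simple mechanisms in Section \ref{sec:example} does not depend on a continuum of types.

\begin{prop}\label{prop:lattice}
Let $r>-w_0$, and let the support of $F$ consist of $K\ge3$ equally spaced points. If $(K-2)(\ell+b)(u+b)>1$, then for large $N$ the payoffs of IC simple mechanisms are below $V^*$ by an amount bounded away from zero. This condition holds whenever $b>0$ and $b(b-r)\ge(K-1)/(K-2)$.
\end{prop}

The condition holds for the signals and preferences in the three-type example of BQSS, where $r=0$ and $b^2=27/4$ in our units. There is no conflict with their theorem, which permits the approximating mechanisms to be complex. The proposition shows that they must be.

\section{Related Literature}\label{sec:lit}

The closest paper is \citet{bqss}. The model, the interval rule, the Lagrangian $L$, and the interpretation through two pivotal events are theirs. They restore exact incentive compatibility by perturbing a mechanism at finitely many locations, one for each binding constraint. That argument uses a finite, common type space and yields no rate. They also ask for uncomplicated mechanisms that converge quickly when the limit problem is nontrivial, by analogy with \citet{frick}. Theorem \ref{thm:exact} supplies one, and Propositions \ref{prop:simple} and \ref{prop:lattice} show that the reported state alone may not suffice.

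Non-monotone rules for biased experts appear in \citet{wolinsky}, who studies verifiable binary signals. \citet{kw} show that interval mechanisms are exactly optimal in finite committees with conditionally independent binary signals. With two types, a single incentive constraint binds. Our difficulty is that there can be a continuum of constraints for each sender.

Normal approximation has been used in mechanism design for public goods by \citet{hellwig} and, with Berry--Esseen bounds, by \citet{xixie}. In that setting transfers implement every monotone rule. Transfers are also used by \citet{conitzer} to turn approximately IC mechanisms into exactly IC ones. Here the second score does their work. Our mechanisms are exactly IC, in contrast with the approximate notion of \citet{ab}.

Several of our tools are standard. Equation \eqref{eq:cov} is the integration by parts of \citet{myerson}. In probability, it is the identity behind the Stein kernel \citep{stein} and the zero-bias transform \citep{gr}, and rent weights are one-sided versions of Stein kernels. Lemma \ref{lem:local} is a classical Fourier estimate, and Lemma \ref{lem:edge} uses Lindeberg's replacement method. Lemma \ref{lem:split} is an elementary relative of the randomized concentration inequalities of \citet{cs}.

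\section{Concluding Discussion}\label{sec:conc}

The interval rule describes optimal aggregation exactly when information is divided finely in Lindeberg's sense. The leading error reflects the skewness and coarseness of the signals. To approach the rule with truthful reports, the receiver may need more than the reported state, but two statistics are enough.

Some questions remain. We have not solved the problem exactly for fixed $N$. Our constants $C$ are not explicit, and the second score is obtained as a fixed point rather than in closed form. We do not identify the limit when Lindeberg's condition fails. Finally, independence is used throughout, so the question raised by BQSS about cross-checking correlated signals is still open.

\appendix
\section{Proofs}

Unless stated otherwise, constants $C$ and those in $O(\cdot)$ depend only on $(b,r)$. Write $\epsilon=\sqrt\Delta$ and $\psi(x)=x^2\min\{1,|x|\}$. Let $\Lambda_i$ and $\Delta_i$ be the $i$th terms of $\Lambda$ and $\Delta$. Splitting at $|x_i|=1$ and applying Jensen's inequality gives
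\[
v_i^2\le4\Delta_i,\qquad v_i^{3/2}\le3\Lambda_i.
\]
In particular $v_i\le2\epsilon$. By Cauchy--Schwarz, $\Lambda\le\epsilon$. We write $\phi_\nu$ for the $N(0,\nu)$ density and $\dist(w)$ for the distance from $w$ to $\{\ell,u\}$.

\subsection{Proof of Lemma \ref{lem:bench}}

The function $h$ rises from zero on $(-b,w_0)$ and falls to zero on $(w_0,\infty)$. Suppose $r>-w_0$. For $\ell\in(-b,-r]$, let $u(\ell)>w_0$ solve $h(u)=h(\ell)$. Put $g(w)=(w+r)/(w(w+b)-1)$. The continuous function $g(\ell)-g(u(\ell))$ tends to $b-r>0$ as $\ell\downarrow-b$, and is negative at $\ell=-r$. At a zero of this function, take $\alpha=g(u)>0$. Then $L(\ell)=L(u)=0$, as required.

If $r\le-w_0$, the stated $\alpha$ gives $L(w)=w_0+r-\alpha(w-w_0)^2$. \qed

\subsection{Three Estimates}

The noise $\zeta$ is symmetric, has finite variance, and has a characteristic function that vanishes outside $[-1,1]$. Let $k_\eta$ be the density of $\eta\zeta$. It satisfies $w^2k_\eta(w)\le C\eta$.

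Call independent centered variables $\xi_1,\dots,\xi_N$ a \emph{regular family} if:
\begin{itemize}
\item each $\xi_i$ is either a $2$-Lipschitz function of $x_i$ or an independent $N(0,v_i)$ variable; and
\item $\sum_{i\in J}\Var\xi_i\ge\frac14\sum_{i\in J}v_i-\epsilon$ for every set $J$ of senders.
\end{itemize}
A \emph{regular sum} is $X=\sum_{i\in J}\xi_i$ with $\sum_{i\in J}v_i\ge1/3$. Throughout this subsection $\epsilon$ is below a small absolute constant, so $\Var X\in[1/20,4]$. A centered $2$-Lipschitz function satisfies $|\xi_i|\le2(|x_i|+\sqrt{v_i})$. Hence $\E\psi(\xi_i)\le C\Lambda_i$ for both kinds of summand.

\begin{lem}\label{lem:local}
There is an absolute constant $M_0$ such that the following holds with $\eta=M_0\epsilon$. If $X$ is a regular sum with variance $\nu$, the density $p$ of $X+\eta\zeta$ satisfies
\[
\sup_w|p^{(j)}(w)-\phi_\nu^{(j)}(w)|\le C\epsilon,\qquad j=0,\dots,4.
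\]
Moreover, $\Pr(|X-w|\le t)\le C(t+\epsilon)$ for all $w$ and all $t\ge0$.
\end{lem}

\begin{proof}
Let $\xi_i$ have characteristic function $f_i$ and variance $\nu_i\le8\epsilon$. Taylor's theorem gives
\[
|f_i(t)-1+\nu_it^2/2|\le\E\min\{t^2\xi_i^2,|t\xi_i|^3\}\le Ct^2(1+|t|)\Lambda_i.
\]
The same estimate applies to $N(0,\nu_i)$ and to the difference of two independent copies of $\xi_i$. Therefore
\begin{align*}
|f_i(t)-e^{-\nu_it^2/2}|&\le Ct^2(1+|t|)\Lambda_i,\\
|f_i(t)|&\le\exp\big(-\nu_it^2/2+Ct^2(1+|t|)\Lambda_i\big).
\end{align*}
Take $M_0$ large and $|t|\le1/\eta$. A product over all but one $i\in J$, with each factor either $f_i(t)$ or $e^{-\nu_it^2/2}$, then has modulus at most $e^{-t^2/80}$. Telescoping yields
\[
\Big|\prod_{i\in J}f_i(t)-e^{-\nu t^2/2}\Big|\le C\epsilon(1+|t|)^3e^{-t^2/80}.
\]
The characteristic function of $\eta\zeta$ is $1+O(\eta^2t^2)$ and vanishes for $|t|\ge1/\eta$. Fourier inversion proves the first claim. The second follows from
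\[
\Pr(|X-w|\le t)\Pr(|\zeta|\le1)\le\Pr(|X+\eta\zeta-w|\le t+\eta).\qedhere
\]
\end{proof}

From now on $\eta=M_0\epsilon$. Note that $p(w)=\E[k_\eta(X-w)]$.

\begin{lem}\label{lem:split}
Let $Z$ be a sum of centered functions of the individual signals. Let $\tilde Z=|Z|+|z_0|$, where $z_0$ is independent of the signals.
\begin{enumerate}
\item[(a)] If $X=\sum_{j\ne i}\xi_j$ for a regular family of functions of the signals, then $\E[Z^2k_\eta(X-w)]\le C\,\E[Z^2]$.
\item[(b)] For $\gamma\in\{\frac12,1\}$, we have $\E[\tilde Z\,\one(|\omega-w|\le\tilde Z^\gamma)]\le C\,\E[\tilde Z^{1+\gamma}+\epsilon\tilde Z]$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide the senders into two groups, each with total variance at least $2/5$. Write $Z=Z_1+Z_2$ accordingly.

For (a), use $Z^2\le2Z_1^2+2Z_2^2$. Conditional on one group's signals, the rest of $X$ is a regular sum. The conditional expectation of $k_\eta(X-w)$ is thus bounded, by Lemma \ref{lem:local}.

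For (b), put $\tilde Z_j=|Z_j|+|z_0|$. The map $t\mapsto t\,\one(|\omega-w|\le t^\gamma)$ is nondecreasing. Its value at $\tilde Z$ is therefore at most the sum of its values at $2\tilde Z_1$ and $2\tilde Z_2$. Condition on $z_0$ and group $j$, and apply Lemma \ref{lem:local} to the other group. This bounds the $j$th term by $C\,\E[\tilde Z_j^{1+\gamma}+\epsilon\tilde Z_j]$. Conditional Jensen lets us replace $\tilde Z_j$ by $\tilde Z$.
\end{proof}

For $\gamma=1$, the bound in (b) is at most $C(\E[\tilde Z^2]+\Delta)$.

\begin{lem}\label{lem:edge}
If $r>-w_0$, then $\E[L^+(\omega)]=V^*+(A-\frac12\alpha q)\kappa+O(\Delta)$.
\end{lem}

\begin{proof}
We have
\[
|L^+(w+z)-L^+(w)-z(L^+)'(w)|\le C\big(z^2+|z|\,\one(\dist(w)\le|z|)\big).
\]
By Lemma \ref{lem:local}, adding $\eta\zeta$ to $\omega$ or to $G$ therefore changes the expectation of $L^+$ by $O(\Delta)$.

Now replace the $x_i$, one at a time, by independent variables $G_i\sim N(0,v_i)$. Put
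\[
g_i(x)=\E\Big[L^+\Big(x+\sum_{j<i}G_j+\sum_{j>i}x_j+\eta\zeta\Big)\Big].
\]
Since $L^+$ is integrable, Lemma \ref{lem:local} shows that the first four derivatives of $g_i$ are bounded. It also gives $g_i'''(0)=A_0+O(\epsilon)$, where $A_0=\int L^+(w)(w^3-3w)\phi(w)\,dw$. Expand $g_i$ to third order on $[-1,1]$ and to second order elsewhere:
\[
\E[g_i(x_i)]-\E[g_i(G_i)]=\tfrac16g_i'''(0)\,\E[x_i^3\one(|x_i|\le1)]+O(\Delta_i).
\]
Summing over $i$ gives $\E[L^+(\omega)]=V^*+A_0\kappa/6+O(\epsilon\Lambda+\Delta)$, and $\epsilon\Lambda\le\Delta$.

It remains to compute $A_0$. Integrating by parts twice and using $h(\ell)=h(u)$,
\[
A_0=\alpha\big[D(\ell\phi(\ell)+u\phi(u))-2q\big]=\alpha q\big[2\ell u+b(\ell+u)-2\big].
\]
The roots of $L$ satisfy $\ell+u=1/\alpha-b$ and $\ell u=-1-r/\alpha$. Hence $A_0/6=A-\alpha q/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Let $Y=\sum_i(\bar T_i-\E[\bar T_i])$, so that $\E[Y^2]\le\Delta_T$. By the definition of rent weights, and because $(T_i-1)^+\le\min\{T_i^2,T_i\}$,
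\begin{equation}\label{eq:rent}
\mathcal R(\sigma)\le\E\Big[\sigma\sum_i(T_i-v_i)\Big]\le\E[\sigma Y]+2\Delta_T.
\end{equation}

We first replace $\sigma$ by $\sigma^*(\omega)$. Since $|L|\ge\frac12\alpha D\cdot\dist$,
\[
\alpha|\sigma-\sigma^*||Y|\le\tfrac12|L||\sigma-\sigma^*|+\alpha|Y|\,\one\big(\dist(\omega)\le4|Y|/D\big).
\]
Lemma \ref{lem:split}(b) then gives
\[
\alpha\E[\sigma Y]\le\alpha\E[\sigma^*(\omega)Y]+\tfrac12\mathcal D(\sigma)+C\Delta_T.
\]
By the same lemma with $z_0=\eta\zeta$, replacing $\sigma^*(\omega)$ by $\sigma^*(\omega+\eta\zeta)$ changes $\E[\sigma^*(\omega)Y]$ by $O(\Delta_T)$.

Next let $g_i(x)=\E[\sigma^*(x+\omega_{-i}+\eta\zeta)]\in[0,1]$. By Lemma \ref{lem:local}, $g_i'(0)=q+O(\epsilon)$ and $g_i''$ is bounded. Thus $g_i(x_i)=g_i(0)+q\hat x_i+O(\epsilon|\hat x_i|+\hat x_i^2)$. Since $\E[\hat x_i^4]\le\Delta_i$, Cauchy--Schwarz gives
\[
\E[\sigma^*(\omega+\eta\zeta)Y]=\sum_i\Cov(\bar T_i,g_i(x_i))=q\sum_i\Cov(\bar T_i,\hat x_i)+O(\Delta_T).
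\]
Substitute these bounds and Lemma \ref{lem:edge} into \eqref{eq:id}. \qed

\subsection{Proof of Theorem \ref{thm:score}}

We choose a large constant $K_0$, then a small $\delta$, and finally require $\epsilon$ to be small. In Steps 1--3, $C$ and $O(\cdot)$ do not depend on $K_0$ or $\delta$, whereas $C_*$ and $O_*(\cdot)$ may. Any term $C_*\Delta$ is at most $\epsilon$ once $\epsilon$ is small.

\step{Step 1: The candidate scores.} For $m\in I_i$, put
\[
d_i(m)=|m|+|\theta_i(m)|+\sqrt{v_i}+\epsilon.
\]
For small $\epsilon$ we have $d_i\le3\delta$. We require $3K_0\delta\le1/2$. Let $c_0=(u-w_0)/2$. Let $\mathcal K$ be the set of $(\pi_1,\dots,\pi_N,c)$ such that $|c-u|\le c_0$ and each $\pi_i$ is Lipschitz on $I_i$ with
\[
\E[\pi_i(y_i)]=0,\qquad|\pi_i'-1|\le K_0d_i\quad\text{a.e.}
\]
This set is nonempty, convex and compact in the uniform norm. On it, $\pi_i'\in[\frac12,\frac32]$ and $c-\ell\ge c_0$.

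We have $\E[x_i^2\one(|x_i|>\delta)]\le\Delta_i/\delta^2$. Hence $\E(W-\omega)^2\le C_*\Delta$, and $\Var W$ and $\Cov(\omega,W)$ are $1+O_*(\Delta)$. The same bound shows that $(y_i-\E[y_i])_i$ and $(\pi_i(y_i))_i$ are regular families.

Let $y_i'$ be an independent copy of $y_i$, and put $\rho_i=|y_i|+|y_i'|+\sqrt{v_i}+\epsilon$. If $m$ lies between $y_i$ and $y_i'$, so does $\theta_i(m)$, and thus $d_i(m)\le2\rho_i$. It follows that
\[
\Var(\pi_i(y_i)-y_i)\le2K_0^2\,\E[(y_i-y_i')^2\rho_i^2]\le C_*(\Delta_i+\epsilon^2v_i).
\]
Summing over $i$, we obtain, throughout $\mathcal K$,
\begin{equation}\label{eq:close}
\E(W-\omega)^2+\E(\Pi-W)^2\le C_*\Delta.
\end{equation}

\step{Step 2: The pivotal events.} Let $H$ be the distribution function of $\eta\zeta$, so that $\sigma=H(W-\ell)H(c-\Pi)$. Put
\[
J^1=k_\eta(W-\ell)H(c-\Pi),\qquad J^2=H(W-\ell)k_\eta(\Pi-c).
\]
Fix $i$ and $m\in I_i$, and write $d=d_i(m)$ and $\omega^m=\theta_i(m)+\omega_{-i}$. Let $\E_m$ be the expectation with $y_i$ fixed at $m$. Define
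\[
P_i^j(m)=\E_m[J^j],\qquad B_i^j(m)=\E_m[(\omega^m+b)J^j].
\]
Finally, let $\nu=\Var\Pi$ and $\bar B=b\phi_\nu(c)-\Cov(\omega,\Pi)\phi_\nu'(c)$, both computed under truthful reporting. We claim that
\begin{equation}\label{eq:pivot}
\begin{aligned}
P_i^1&=\phi(\ell)+O(d),&B_i^1&=h(\ell)+O(d),\\
P_i^2&=\phi_\nu(c)+O(d),&B_i^2&=\bar B+O(d).
\end{aligned}
\end{equation}

First we remove the factors $H$. Let $W_{-i}$ and $\Pi_{-i}$ omit sender $i$, whose own contributions to the two scores are $O(d)$. Put $Z=\Pi_{-i}-W_{-i}$ and $R=\omega_{-i}-W_{-i}$. Let $\chi=W-\ell$ for $j=1$ and $\chi=\Pi-c$ for $j=2$.

In either case the argument of $H$ in $J^j$ is at least $c_0-|\chi|-|Z|-Cd$. Markov's inequality therefore gives $1-H\le C(\chi^2+Z^2+d^2)$. Also $|\omega^m+b|\le C+|\chi|+|Z|+|R|$. Since $t(1-H)\le t^2+(1-H)$ for $t\ge0$,
\[
(1+|\omega^m+b|)(1-H)\le C(\chi^2+Z^2+R^2+d^2).
\]
Multiply by $k_\eta(\chi)$ and take expectations. We have $\chi^2k_\eta(\chi)\le C\eta$, and $\E_m[k_\eta(\chi)]\le C$. By Lemma \ref{lem:split}(a) and \eqref{eq:close}, the terms in $Z^2$ and $R^2$ contribute at most $C_*\Delta\le\epsilon$. Removing $H$ thus costs $O(d)$.

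Now let $X=\sum_{n\ne i}\xi_n$ be $W_{-i}$ or $\Pi_{-i}$, with variance $\nu'$. Lemma \ref{lem:local} gives $\E[k_\eta(X-w)]=\phi_{\nu'}(w)+O(\epsilon)$. Let $p_n$ be the density of $X-\xi_n+\eta\zeta$. Its first two derivatives are bounded, and $p_n'=\phi_{\nu'}'+O(\epsilon)$. Hence
\begin{align*}
\E[x_nk_\eta(X-w)]&=\E[x_np_n(w-\xi_n)]\\
&=-\E[x_n\xi_n]\,p_n'(w)+O\big(\E[|x_n|\min\{|\xi_n|,\xi_n^2\}]\big)\\
&=-\E[x_n\xi_n]\,\phi_{\nu'}'(w)+O(\epsilon v_n+\Lambda_n).
\end{align*}
Summing over $n\ne i$,
\[
\E[\omega_{-i}k_\eta(X-w)]=-\Cov(\omega_{-i},X)\,\phi_{\nu'}'(w)+O(\epsilon).
\]
The relevant value of $w$ is $\ell+O(d)$ or $c+O(d)$. Restoring sender $i$ changes the variance and covariance by $O(\epsilon)$, and $|\theta_i(m)|\le d$. This proves \eqref{eq:pivot}.

\step{Step 3: The fixed point.} By \eqref{eq:close}, $\bar B=h(c)+O_*(\epsilon)$. For small $\epsilon$, $\bar B$ is therefore bounded away from zero, independently of $K_0$ and $\delta$. For small $\delta$ the same is true of $B_i^2$. Map $(\pi,c)\in\mathcal K$ to $(\tilde\pi,\tilde c)$, where
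\[
\tilde\pi_i'=\frac{B_i^1/h(\ell)}{B_i^2/\bar B},\qquad\E[\tilde\pi_i(y_i)]=0,
\]
and $\tilde c$ is the point of $[u-c_0,u+c_0]$ nearest to $c+\bar B-h(\ell)$.

By \eqref{eq:pivot}, $|\tilde\pi_i'-1|\le C_1d_i$, with $C_1$ independent of $K_0$ and $\delta$. Take $K_0=C_1$. The map then sends $\mathcal K$ into itself. It is continuous, because $\bar B$ and $B_i^j(m)$ depend continuously on $(\pi,c)$, uniformly in $m$. Schauder's theorem provides a fixed point.

On $[u-c_0,u+c_0]$, the derivative $h'$ is negative and bounded away from zero, and $h(u)=h(\ell)$. So $\bar B-h(\ell)$ is positive at the left endpoint and negative at the right endpoint. The fixed point must therefore have $c$ in the interior and $\bar B=h(\ell)$. Consequently \eqref{eq:ode} holds almost everywhere, and $|c-u|\le C_*\epsilon$.

The functions $Q_i$ and $M_i$, now defined on $I_i$, are Lipschitz. Differentiating under the expectation gives, almost everywhere,
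\begin{equation}\label{eq:foc}
\begin{aligned}
\theta_iQ_i'+M_i'&=B_i^1-\pi_i'B_i^2=0,\\
Q_i'&=P_i^1-\pi_i'P_i^2=q+O((1+K_0)d_i)+O_*(\epsilon).
\end{aligned}
\end{equation}
Choose $\delta$, and then $\epsilon$, small enough that $Q_i'>0$. All constants are now fixed, and we drop the asterisks.

\step{Step 4: Incentive compatibility.} Consider a type $x\in S_i$ with truncation $y$. By \eqref{eq:foc}, his payoff $xQ_i(m)+M_i(m)$ has derivative $(x-\theta_i(m))Q_i'(m)$ in $m$. If $m<y$, then $\theta_i(m)<y\le x$. If $m>y$, then $\theta_i(m)\ge y\ge x$. The payoff is therefore maximized at $m=y$, and the mechanism is IC.

\step{Step 5: The distortion.} The realized action can differ from $\sigma^*(\omega)$ only if
\[
|\omega-\ell|\le|W-\omega|+\eta|\zeta_1|\qquad\text{or}\qquad|\omega-u|\le|\Pi-\omega|+|c-u|+\eta|\zeta_2|.
\]
Each right side has the form $\tilde Z$ of Lemma \ref{lem:split}, with $\E[\tilde Z^2]\le C\Delta$. On the corresponding event, $|L(\omega)|\le\alpha\tilde Z(D+\tilde Z)$. Hence $\mathcal D(\sigma)\le C\Delta$.

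\step{Step 6: The rent term.} Drop the subscript $i$. Let $x'<x$ be two types, with truncations $y'\le y$ and with $\rho$ as in Step 1. Fix $m\in[y',y]$, and compare $Q(m)$ with $Q(y'')$ for a further independent copy $y''$. The segment between $m$ and $y''$ has length at most $\rho+|y''|$, and on it $d\le2(\rho+|y''|)$. Integrate \eqref{eq:foc} over this segment and average over $y''$. Since $|\E[y'']|\le v/\delta$, we get
\[
Q(m)=\E[\sigma]+qm+O(\rho^2).
\]
By \eqref{eq:foc} again, the derivative of $mQ(m)+M(m)$ is
\[
Q(m)+(m-\theta(m))Q'(m)=\E[\sigma]+q\,(2m-\theta(m))+O(\rho^2).
\]
Also $U(x)=yQ(y)+M(y)+(x-y)Q(y)$. It follows that
\begin{multline*}
U(x)-U(x')=(x-x')\E[\sigma]+q\int_{y'}^{y}(2m-\theta(m))\,dm\\
+O\big((x-x')\rho^2+|x-y|+|x'-y'|\big).
\end{multline*}
Multiply by $(x-x')^+$, take expectations over independent $x$ and $x'$, and use \eqref{eq:cov}:
\[
\E[U_i(x_i)x_i]=v_i\E[\sigma]+q\int_{I_i}(2m-\theta_i(m))\tau_i(m)\,dm+O(\Delta_i+\epsilon^2v_i).
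\]
Moreover,
\[
\int_{I_i}m\,\tau_i(m)\,dm=\tfrac12\E[x_iy_i^2]=\tfrac12\E[x_i^3\one(|x_i|\le1)]+O(\Delta_i).
\]
Summing over $i$ gives $\mathcal R(\sigma)=q(\kappa/2+\mathcal G)+O(\Delta)$. Together with \eqref{eq:id}, Lemma \ref{lem:edge} and Step 5, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}

If $\Delta$ exceeds a fixed constant, so does $\Lambda$, and the claims hold for $C$ large because $|V|,|V^*|\le1+|r|$. Suppose then that $\Delta$ is small. Use the rent weights \eqref{eq:crude}. They satisfy
\[
\Delta_T\le C\Delta,\qquad|\Cov(\bar T_i,\hat x_i)|\le C\Lambda_i,\qquad\E[\bar T_i^{3/2}]\le C\Lambda_i.
\]

\step{Case 1: $r>-w_0$.} Theorem \ref{thm:score} gives $V\ge V^*-C\Lambda$. Proposition \ref{prop:upper} gives $\E[\sigma\cdot(\omega+r)]+\frac12\mathcal D(\sigma)\le V^*+C\Lambda$ for every IC mechanism. Hence $|V-V^*|\le C\Lambda$ and $\mathcal D(\sigma)\le C(\Lambda+\mu)$. For each $t>0$, Lemma \ref{lem:local} implies
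\begin{equation}\label{eq:dist}
\E|\sigma-\sigma^*(\omega)|\le\Pr(\dist(\omega)\le t)+C\mathcal D(\sigma)/t\le C\big(t+\epsilon+\mathcal D(\sigma)/t\big).
\end{equation}
Take $t=(\Lambda+\mu)^{1/2}$, which is at least $\epsilon$.

\step{Case 2: $r\le-w_0$.} Here $V^*=0\le V$. By Lemma \ref{lem:bench}, \eqref{eq:id} and \eqref{eq:rent},
\[
\E[\sigma\cdot(\omega+r)]+\tfrac\alpha2\E[\sigma\cdot(\omega-w_0)^2]\le\alpha\E\big[|Y|\,\one\big((\omega-w_0)^2\le2|Y|\big)\big]+C\Delta.
\]
By Lemma \ref{lem:split}(b) with $\gamma=\frac12$, the right side is at most $C(\E|Y|^{3/2}+\Delta)$. For independent centered $z_i$, the inequality of \citet{vbe} states that $\E|\sum_iz_i|^{3/2}\le2\sum_i\E|z_i|^{3/2}$. Thus $\E|Y|^{3/2}\le C\Lambda$.

It follows that $V\le C\Lambda$ and $\E[\sigma\cdot(\omega-w_0)^2]\le C(\Lambda+\mu)$. Then $\E[\sigma]\le C(t+\epsilon+(\Lambda+\mu)/t^2)$ for every $t>0$. Take $t=(\Lambda+\mu)^{1/3}$. \qed

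\subsection{Proof of Theorem \ref{thm:iff}}

Under (i), $\omega$ converges in distribution to $G$, and Theorem \ref{thm:main} gives $\Pr(a\ne\sigma^*(\omega))\to0$. As $\sigma^*$ is continuous almost everywhere, (ii) follows. Clearly (ii) implies (iii).

Assume (iii). If $\max_iv_i\to0$, then asymptotic normality of $\omega$ implies (i) by Feller's converse to the central limit theorem \citep[Section XV.6]{feller}.

Otherwise, relabel the senders and pass to a subsequence on which $v_1\to v>0$ and $(x_1,\omega_{-1},a)$ converges in distribution to some $(X,X',\bar a)$. The variables $X$ and $X'$ are independent and centered. Their sum is standard normal, and $\bar a=\sigma^*(X+X')$. Fatou's lemma gives $\Var X\le v$ and $\Var X'\le1-v$, so both hold with equality. By Cram\'er's theorem \citep[Section XV.8]{feller}, $X$ is $N(0,v)$.

Let $f,g\ge0$ be nonzero continuous functions with compact support, the support of $f$ lying to the left of that of $g$. Monotonicity of $Q_1$ gives
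\[
\E[af(x_1)]\,\E[g(x_1)]\le\E[ag(x_1)]\,\E[f(x_1)].
\]
Put $\bar Q(x)=\Pr(\ell\le x+X'\le u)$. In the limit,
\[
\frac{\E[\bar Q(X)f(X)]}{\E[f(X)]}\le\frac{\E[\bar Q(X)g(X)]}{\E[g(X)]}.
\]
Choose $f$ so that the left side is positive. Since $\bar Q(x)\to0$ as $x\to\infty$, moving the support of $g$ far to the right gives a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

In this proof, constants may depend on $F$. Dominated convergence gives $\Delta=o(N^{-1/2})$ and $\sqrt N\kappa\to\kappa_3$. If $\E[s^4]<\infty$, then $\Delta=O(1/N)$ and $\sqrt N\kappa=\kappa_3+O(N^{-1/2})$.

All integrals in $t$ below are over $\{\tau>0\}$. Let $\lfloor t\rfloor$ be the largest point of $S$ that is at most $t$. Since $\tau$ is constant on each gap,
\begin{equation}\label{eq:gap}
\int\tau\,dt=1,\qquad\int t\,\tau\,dt=\frac{\kappa_3}2,\qquad\int(t-\lfloor t\rfloor)\tau\,dt=\int(\lceil t\rceil-t)\tau\,dt=\frac\Gamma2.
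\end{equation}

\step{Step 1: The lower bound.} With $s'$ an independent copy of $s$,
\[
\frac\Gamma2=\E\Big[(s-s')^+\int_{s'}^s(t-\lfloor t\rfloor)\,dt\Big]\le\E|s-s'|^3<\infty.
\]
The quantity $\sqrt N\,\mathcal G$ has the same representation, with signals truncated at $\pm\delta\sqrt N$ in the inner integral. The two inner integrals agree unless $|s|$ or $|s'|$ exceeds $\delta\sqrt N$, and both lie in $[0,(s-s')^2]$. Hence
\[
\big|\sqrt N\,\mathcal G-\Gamma/2\big|\le\E\big[|s-s'|^3\,\one\big(\max\{|s|,|s'|\}>\delta\sqrt N\big)\big].
\]
This is $o(1)$, and it is $O(N^{-1/2})$ if $\E[s^4]<\infty$. By Theorem \ref{thm:score}, the two-score mechanism attains the stated expansion.

\step{Step 2: The upper bound for tame laws.} If $T$ is a rent weight for $s$, then $T_i=T(s_i)/N$ is a rent weight for $x_i$. Moreover,
\begin{equation}\label{eq:scale}
\sqrt N\sum_i\Cov(\bar T_i,\hat x_i)=\Cov\big(\min\{T,N\},\hat s\big),
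\end{equation}
where $\hat s$ is $s$ truncated to $[-\sqrt N,\sqrt N]$.

Let $F$ be tame, and let $T$ be the density in the definition of tameness. The left derivative of a convex function satisfies $U'(t)\le Q(\lceil t\rceil)$. So $T$ is a rent weight, by \eqref{eq:cov}. By \eqref{eq:gap}, $\E[Ts]=(\kappa_3+\Gamma)/2$.

Since $T$ and $s^2$ are square integrable, \eqref{eq:scale} equals $\E[Ts]+O(N^{-1/2})$, and $\Delta_T=O(1/N)$. Proposition \ref{prop:upper} now matches Step 1 up to $O(1/N)$. It also gives $\mathcal D(\sigma)=O(1/N)$ whenever the shortfall is $O(1/N)$. The last claim of the theorem follows from \eqref{eq:dist} with $t=N^{-1/2}$.

\step{Step 3: The upper bound in general.} Fix $\gamma_1,\gamma_2>0$. Let $O_t=(t,\lceil t\rceil+\gamma_1]$ and $\mathcal A=\{t:F(O_t)\ge\gamma_2\}$. Define
\[
T(s)=\int_{\mathcal A}\frac{\one(s\in O_t)}{F(O_t)}\,\tau(t)\,dt+\int_{\mathcal A^c}\E_{s'}\big[(s-s')\one(s'\le t<s)\big]\,dt.
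\]
For each $t$, the integrand is a nonnegative function of $s$ that vanishes for $s\le t$ and has mean $\tau(t)$. Since $U'(t)\le Q(s)$ for $s>t$, equation \eqref{eq:cov} shows that $T$ is a rent weight. Also $T(s)\le1/\gamma_2+2s^2+2$. Thus $\Delta_T=o(N^{-1/2})$, and \eqref{eq:scale} converges to $\E[Ts]$ by dominated convergence. Finally,
\[
\E[Ts]\le\int_{\mathcal A}(\lceil t\rceil+\gamma_1)\tau(t)\,dt+\int_{\mathcal A^c}\E\big[|s|(s-s')\one(s'\le t<s)\big]\,dt.
\]
Both integrands are integrable over the whole range, because $\E|s|^3<\infty$.

We have $F(O_t)>0$ unless $t$ is the left endpoint of a component of $\R\setminus S$, and there are only countably many such points. As $\gamma_2\downarrow0$, the right side therefore tends to $(\kappa_3+\Gamma)/2+\gamma_1$. Since $\gamma_1$ is arbitrary, Proposition \ref{prop:upper} yields
\[
\limsup_{N\to\infty}\sqrt N(V-V^*)\le\big(A-\tfrac12\alpha q\big)\kappa_3+\tfrac12\alpha q(\kappa_3+\Gamma)=A\kappa_3+\tfrac12\alpha q\,\Gamma.
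\]
This matches Step 1. \qed

\subsection{Proofs of Propositions \ref{prop:simple} and \ref{prop:gauss}}

With normal signals, IC implies $U_i'=Q_i$ almost everywhere. Gaussian integration by parts gives
\begin{equation}\label{eq:stein}
\E[U_i(x_i)x_i]=v_i\E[\sigma],\qquad\E[U_i(x_i)(x_i^2-v_i)]=v_i\E[\sigma x_i].
\end{equation}
The first identity says that $\mathcal R(\sigma)=0$. By \eqref{eq:id}, every IC mechanism then pays exactly $V^*-\mathcal D(\sigma)$.

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Let $\sigma=g(\omega)$, and let $p$ be the law of $\omega_{-1}$. Then $Q_1=g*p$ and $U_1=((w+b)g)*p$. The equation $U_1'=Q_1$ becomes $((w+b)g')*p=0$ in the sense of tempered distributions. The Fourier transform of $p$ is smooth and nowhere zero, so $(w+b)g'=0$. Thus $g$ is almost everywhere constant on each side of $-b$. Since $Q_1$ is nondecreasing, the constant on the right is at least that on the left.

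This proves the first claim. If $r>-w_0$, each of the three rules in the mixture has a positive distortion that does not depend on the economy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Here $\kappa=0$ and $\Delta\le3\mathcal H$. Theorem \ref{thm:score} gives $V^*-V\le C\mathcal H$ when $\Delta\le\Delta_0$. Otherwise $\mathcal H\ge\Delta_0/3$, and the bound is immediate.

For the other inequality, let $\sigma$ be IC and put
\[
Z=(\omega+b)\sum_i(x_i^2-v_i)-\sum_iv_ix_i.
\]
By \eqref{eq:stein}, $\E[\sigma Z]=0$. On the other hand, $\E[Z\mid\omega]=\mathcal H\,[(\omega+b)(\omega^2-1)-\omega]$, and
\begin{equation}\label{eq:wh}
\int_\ell^u\big[(w+b)(w^2-1)-w\big]\phi(w)\,dw=-\big[wh(w)\big]_\ell^u=-Dh(\ell).
\end{equation}
Hence, for every $\beta>0$,
\[
\beta Dh(\ell)\mathcal H=\beta\,\E[(\sigma-\sigma^*(\omega))Z]\le\mathcal D(\sigma)+\E\big[(\beta|Z|-|L(\omega)|)^+\big].
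\]

The variables $\xi_i=x_i-v_i\omega$ are jointly independent of $\omega$, with covariances $v_i\one(i=j)-v_iv_j$. Substituting $x_i=v_i\omega+\xi_i$ shows that $|Z|\le C(1+|\omega|^3)\,\Xi$, where
\[
\Xi=\mathcal H+\Big|\sum_iv_i\xi_i\Big|+\Big|\sum_i(\xi_i^2-v_i)\Big|,\qquad\E[\Xi^2]\le C\mathcal H.
\]
For $t>0$, the inequality $|L(w)|<t(1+|w|^3)$ forces either $\dist(w)\le Ct$ or $1+|w|\ge1/(Ct)$. Both sets have measure $O(t)$ under the density $(1+|w|^3)\phi(w)$. Therefore
\[
\E\big[(t(1+|G|^3)-|L(G)|)^+\big]\le Ct^2.
\]
Conditioning on $\Xi$, we conclude that $\mathcal D(\sigma)\ge(\beta Dh(\ell)-C\beta^2)\mathcal H$. A small fixed $\beta$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lattice}}

Suppose that along a subsequence there are IC simple mechanisms $g_N(\omega)$ with payoffs at least $V^*-o(1)$. By Theorem \ref{thm:main}, $\E|g_N(\omega)-\sigma^*(\omega)|\to0$. Let $\lambda$, which is of order $N^{-1/2}$, be the spacing between the types $x^1<\dots<x^K$. Write $Q^j=Q_1(x^j)$ and $U^j=U_1(x^j)$, so that
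\[
Q^j=\sum_wg_N(w)\Pr(\omega_{-1}=w-x^j),\qquad U^j=\sum_wg_N(w)(w+b)\Pr(\omega_{-1}=w-x^j).
\]

We use the local Edgeworth expansion \citep[Theorem 22.1]{br}. For a standardized sum of $n$ i.i.d.\ lattice variables with four moments, the probability of a lattice point $w$, divided by the maximal span of the sum, equals
\[
\phi(w)\big(1+n^{-1/2}p_1(w)+n^{-1}p_2(w)\big)+\frac{o(1/n)}{1+w^4}
\]
uniformly in $w$, for fixed polynomials $p_1$ and $p_2$.

Since $\lambda^{-2}=O(N)$, the first and second difference quotients of $\lambda^{-1}\Pr(\omega_{-1}=\cdot)$ differ from $\phi'$ and $\phi''$ by $o(1)/(1+w^4)$. The expansion also gives $\lambda\le C\Pr(\omega=w)$ for lattice points in any fixed compact set, once $N$ is large. We may therefore replace $g_N$ by $\sigma^*$ in the limit. Using \eqref{eq:wh},
\[
\frac{Q^{j+1}-Q^j}\lambda\to q,\qquad\frac{U^{j+1}-2U^j+U^{j-1}}{\lambda^2}\to\int_\ell^u(w+b)\phi''(w)\,dw=q-Dh(\ell).
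\]

Incentive compatibility requires $\lambda Q^j\le U^{j+1}-U^j\le\lambda Q^{j+1}$. Hence
\[
(U^K-U^{K-1})-(U^2-U^1)\ge\lambda(Q^{K-1}-Q^2).
\]
Divide by $\lambda^2$ and pass to the limit to get $(K-2)(q-Dh(\ell))\ge(K-3)q$. By the formula for $q$, this says $(K-2)(\ell+b)(u+b)\le1$, a contradiction.

Finally, evaluating $L$ at $-b$ gives $(\ell+b)(u+b)=(b-r)/\alpha-1$. Since $q>0$, we have $1/\alpha-b=\ell+u>0$. Thus $(\ell+b)(u+b)>b(b-r)-1$, which proves the last claim. \qed

\end{document}
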